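# Every Polish group without arcs is the homeomorphism group of a Peano continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Polish group containing no arc is topologically isomorphic to the full homeomorphism group of a Peano continuum, all of whose homeomorphisms are chain transitive. This characterizes the finite-dimensional homeomorphism groups of compact metric spaces. For every n we obtain a continuum whose homeomorphism group is non-discrete and n-dimensional, and whose non-identity homeomorphisms are all mixing. This answers both questions of Akin and Rautio. We also construct a nontrivial connected Polish group containing no arc.

## 1. Introduction

A *compactum* is a nonempty compact metrizable space. Its homeomorphism group H(X) is Polish in the topology of uniform convergence. Isomorphisms of groups are topological throughout. We ask which groups occur as H(X), and what dynamics can be imposed on all homeomorphisms of X at once.

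### Previous results

*Realization.* De Groot and Wille [GW] realized every countable group on a Peano continuum. Gartside and Glyn [GG] realized every metrizable profinite group on a continuum. Van Mill [vM] realized every totally disconnected separable metrizable group on a separable metrizable space, which is not required to be compact. In the other direction, Keesling [K1] proved that a locally compact H(X) is zero-dimensional.

*Dimension.* The study of dim H(X) goes back to Brechner [Br]. The Menger continua and some related continua have one-dimensional homeomorphism groups [Br, OT, BrK, Di]. Higher finite dimensions occur for noncompact spaces [KW]. To my knowledge, no compactum with 1 < dim H(X) < ∞ was known.

*Dynamics.* Downarowicz, Snoha and Tywoniuk [DST] constructed continua with H(X) ≅ ℤ generated by a minimal homeomorphism; see also [BCF]. Akin and Rautio [AR] realized finitely generated groups, the homeomorphism group of the Cantor set, and some related groups on continua all of whose homeomorphisms are chain transitive.

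They call a compactum with at least three points *Slovakian* if H(X) is nontrivial and every non-identity homeomorphism is topologically transitive. All their Slovakian examples have H(X) ≅ ℤ. They ask:

1. Is there a Slovakian space with non-discrete H(X)?
2. Is there a nontrivial compactum whose topologically transitive homeomorphisms are dense in H(X)?

### New results

Call a metrizable space *arcless* if it contains no copy of [0,1], or equivalently if every path in it is constant.

**Theorem A.** *Let G be an arcless Polish group. There is a nondegenerate Peano continuum X such that H(X) ≅ G and every homeomorphism of X is chain transitive.*

*One can choose X so that, in addition, every non-identity homeomorphism is topologically mixing if and only if G satisfies:*

> **(M)** *There is a neighbourhood U of the identity e such that, for all g ≠ e and all a, b ∈ G, we have gⁿ ∈ aUb for only finitely many n ≥ 1.*

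The first assertion covers all totally disconnected Polish groups, in particular all closed subgroups of $S_\infty$. In finite dimensions its hypothesis is also necessary.

**Theorem B.** *A finite-dimensional Polish group is isomorphic to H(X) for some compactum X if and only if it is arcless.*

**Theorem C.** *For every n ∈ {0, 1, 2, …, ∞} there is a Peano continuum X such that H(X) is abelian, non-discrete and of dimension exactly n, and every non-identity homeomorphism of X is topologically mixing.*

In a non-discrete group the non-identity elements are dense. So Theorem C answers both questions of Akin and Rautio affirmatively.

**Theorem D.** *There is a nontrivial connected abelian Polish group, of dimension at most 2, that contains no arc. Consequently some Peano continuum has a nontrivial, connected, finite-dimensional homeomorphism group.*

Whether every nontrivial connected Polish group contains an arc is listed as open by Arhangel'skii and van Mill [AvM].

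Theorem A yields two further classifications.

- A locally compact Polish group is the homeomorphism group of a compactum if and only if it is totally disconnected. Necessity is [K1].
- A countable group is the homeomorphism group of a Slovakian space if and only if it is nontrivial and torsion-free. For sufficiency take U = {e} in (M). Necessity is [AR, Theorem 4.7].

**Method.** We let G act on a compact convex space of Lipschitz functions. We then collapse a family of small sets, so that many invariant sets can be recognized from the local cohomology of the quotient. Finally we show that a homeomorphism preserving these sets belongs to G. Marking places by algebraic-topological defects is in the spirit of the appendix of [AR]. Here the marks are placed equivariantly along whole invariant sets. Because they are made by taking a quotient, chain transitivity and mixing survive.

## 2. The Lipschitz shift

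Write ℕ = {0, 1, …}. Let G be a Polish group with a compatible left-invariant metric d ≤ 1. Let L be the set of 1-Lipschitz functions G → [0,1], with the topology of pointwise convergence. It is compact, convex and metrizable.

The group acts on L by (gf)(x) = f(g⁻¹x). The action is jointly continuous, because

$$|(g'f')(x)-(gf)(x)|\le d(g'^{-1}x,g^{-1}x)+|f'(g^{-1}x)-f(g^{-1}x)|.$$

Put $Y=L^{\mathbb N}$, with the diagonal action, and

$$Y_N=\{y\in Y: y_i=0\text{ for all } i\ge N\},\qquad Y_{\rm fin}=\bigcup_N Y_N .$$

The space Y is a metrizable compact convex subset of a locally convex space. Hence it is a contractible Peano continuum. The action is linear. It fixes pointwise the Hilbert cube $Q=[0,1]^{\mathbb N}\subset Y$ of sequences of constant functions.

Recall that a homeomorphism g is *chain transitive* if, for every ε > 0, any two points are joined by a finite sequence $x_0,\dots,x_n$, n ≥ 1, with each $x_{j+1}$ within ε of $gx_j$. It is *mixing* if, for all nonempty open V and W, the set gⁿV meets W for all large n. Both properties pass to factors.

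**Lemma 2.1.** *Every g ∈ G is chain transitive on Y. If (M) holds, d can be chosen so that every g ≠ e is mixing on Y.*

*Proof.* Take a dense sequence $(s_k)_{k\in\mathbb N}$ in G, and metrize Y by $\sum_{i,k}2^{-i-k}|y_i(s_k)-y'_i(s_k)|$. For y ∈ Y, the sequences

$$(1-j/n)\,g^jy\qquad\text{and}\qquad (j/n)\,g^{j-n}y\qquad(0\le j\le n)$$

are (4/n)-chains from y to 0 and from 0 to y. This proves chain transitivity.

Assume (M). After rescaling and truncating d, we may assume that {x : d(e,x) < 1} ⊂ U. Let g ≠ e, let F ⊂ G be finite and nonempty, and let y, y′ ∈ Y. For all large n and all a, b ∈ F,

$$d(g^{-n}a,b)=d(e,a^{-1}g^nb)=1.$$

For such n, define $w_i(a)=y_i(a)$ and $w_i(g^{-n}a)=y_i'(a)$ for a ∈ F. This is a 1-Lipschitz function on F ∪ g⁻ⁿF. It extends to an element of L by the formula

$$x\mapsto\min\Big(1,\ \min_{b\in F\cup g^{-n}F}\big(w_i(b)+d(b,x)\big)\Big).$$

In every coordinate, w agrees with y on F, and gⁿw agrees with y′ on F. This proves mixing. ∎

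## 3. Marking invariant sets

In this section G is any Polish group.

**Proposition 3.1.** *There are a compactum X with a continuous G-action and an equivariant continuous surjection q: Y → X such that:*

1. *q is injective on $Y_{\rm fin}$;*
2. *h(q(A)) = q(A) for every h ∈ H(X) and every closed G-invariant set A contained in some $Y_N$.*

We use Čech cohomology with coefficients in a prime field $\mathbb F_p$. The Vietoris–Begle theorem [Sp, 6.9.15] says that a continuous surjection of compacta induces an isomorphism in cohomology if all its fibres are acyclic, meaning that their reduced cohomology vanishes.

The *shrinking wedge* of countably many pointed compacta is the subset of their product where at most one coordinate differs from the base point. By continuity of Čech cohomology, a finite or shrinking wedge of acyclic compacta is acyclic.

*Proof.* **Step 1: the marks.** Choose nonempty closed invariant sets $A_j\subset Y_{N_j}$, for j ≥ 1, with the following property. For each N, they include a dense subset, in the Hausdorff metric, of the family of nonempty closed invariant subsets of $Y_N$. The maps A ↦ q(A) and A ↦ h(q(A)) are continuous, so it suffices to obtain (2) for the sets $A_j$.

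Let $p_j$ be the j-th prime. Let $M_j$ be the polyhedron obtained by attaching a disc to a circle by a map of degree $p_j$. It is $\mathbb F_p$-acyclic for $p\ne p_j$, while $H^1(M_j;\mathbb F_{p_j})\neq0$. Let $K_j$ be a shrinking wedge of infinitely many copies of $M_j$.

Choose pairwise disjoint infinite sets $I_j\subset\mathbb N$ with $\min I_j\ge\max(j,N_j)$. Embed $K_j$ in Q so that:

- the base point is 0;
- all coordinates outside $I_j$ vanish;
- distinct points differ in infinitely many coordinates.

To do this, take countably many continuous functions $K_j\to[0,1]$ that vanish at the base point and separate points. Use each of them for infinitely many coordinates in $I_j$.

The sets $K_j$ meet pairwise only in 0, and they converge to {0} as j → ∞.

**Step 2: the quotient.** For $a\in Y_{\rm fin}$ put

$$D(a)=\{a\}\cup\bigcup_{j:\ a\in A_j}(a+K_j).$$

This set lies in Y, because $A_j$ and $K_j$ use disjoint sets of coordinates. It is a point, or a finite or shrinking wedge of those $K_j$ for which $a\in A_j$.

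The sets D(a) are pairwise disjoint. Indeed, suppose a + k = a′ + k′ with $k,k'\in\bigcup_jK_j$. Then k − k′ has only finitely many nonzero coordinates. If k and k′ lie in the same $K_j$, this gives k = k′. If they lie in different ones, their supports are disjoint, so both are finite and k = k′ = 0. In either case a = a′.

Consider the equivalence relation whose classes are the sets D(a) and the remaining singletons. We check that it is closed. Take a convergent sequence of pairs of distinct equivalent points,

$$(a_n+k_n,\ a_n+k_n')\to(y,y'),\qquad k_n\in K_{j_n},\quad k'_n\in K_{j'_n},\quad a_n\in A_{j_n}\cap A_{j'_n}.$$

Pass to a subsequence along which $a_n\to a\in Y$ and each of $(j_n)$, $(j_n')$ is constant or tends to infinity. If both tend to infinity, then y = a = y′. Otherwise a belongs to $A_j$ for each index j that occurs as a constant, and y, y′ ∈ D(a).

The quotient X is therefore a compactum. The quotient map q is injective on $Y_{\rm fin}$, which is (1). Since gD(a) = D(ga), the action descends to X. It is continuous there because $\mathrm{id}_G\times q$ is a perfect map, and hence a quotient map.

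**Step 3: recognizing $q(A_j)$.** Fix j and use coefficients in $\mathbb F_{p_j}$. Property (2) follows from this intrinsic description:

> A point x ∈ X lies in $q(A_j)$ if and only if the restriction map $\check H^2(X)\to\check H^2(B)$ is nonzero for every closed neighbourhood B of x.

Suppose first that $x\notin q(A_j)$. Take a closed neighbourhood B of x that misses $q(A_j)$. The fibres of q over B involve no copy of $K_j$, so they are acyclic. Thus $q^*:\check H^2(B)\to\check H^2(q^{-1}B)$ is an isomorphism. The composite

$$\check H^2(X)\to\check H^2(B)\to\check H^2(q^{-1}B)$$

factors through $\check H^2(Y)=0$. Hence the restriction map is zero.

Now let x = q(a) with $a\in A_j$, and let B be a closed neighbourhood of x. Let $X_j$ be the compactum obtained from Y by collapsing only the sets $b+K_j$, for $b\in A_j$, each to its own point. Then q factors through a map $\pi:X_j\to X$. Each fibre of π is a point or a wedge of spaces $K_i$ with i ≠ j. So $\pi^*$ is an isomorphism.

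Choose a convex neighbourhood V of a in Y with q(V) ⊂ B. Choose one of the copies M of $M_j$ in $K_j$ so small that a + M ⊂ V. We define two maps.

- By convexity, the map m ↦ a + m on M extends to a map s: cone(M) → V.
- Let $\rho:K_j\to M$ be the retraction collapsing the other copies. The formula b + k ↦ ρ(k) defines a continuous map on the closed set $A_j+K_j\cong A_j\times K_j$. It extends to a map r: Y → cone(M), because a compact contractible polyhedron is an absolute retract.

These induce maps

$$\operatorname{cone}(M)/M\xrightarrow{\ \bar s\ }X_j\xrightarrow{\ \bar r\ }\operatorname{cone}(M)/M.$$

The map rs is the identity on M. By naturality of the connecting isomorphism, $\bar r\bar s$ induces the identity on

$$H^2(\operatorname{cone}(M)/M)\cong H^1(M)\ne0.$$

So $\bar s^*$ is nonzero in degree 2, and therefore so is $(\pi\bar s)^*$. The image of $\pi\bar s$ lies in B. Hence $\check H^2(X)\to\check H^2(B)$ is nonzero. ∎

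## 4. Rigidity and the proof of Theorem A

Let Ĝ be the completion of the metric space (G,d). We need three facts.

**(a)** *For s ∈ G, right multiplication by s extends to a continuous map p ↦ ps of Ĝ.* It is uniformly continuous on G, since d(gs,g′s) = d(e,s⁻¹g⁻¹g′s).

**(b)** *The map p ↦ d(p,·) is a topological embedding of Ĝ in L.* It is clearly continuous. If $d(p_k,\cdot)\to d(p,\cdot)$ pointwise on G, then $\limsup d(p_k,p)\le 2d(p,a)$ for every a ∈ G. So $p_k\to p$.

**(c)** *If p ∈ Ĝ and $\inf_{s\in G}d(e,ps)=0$, then p ∈ G.* Take $g_k\in G$ with $g_k\to p$. If d(e,ps) < ε, then $d(g_k^{-1},s)=d(e,g_ks)<\varepsilon$ for large k. So both $(g_k)$ and $(g_k^{-1})$ are d-Cauchy. On a Polish group the metric d(x,y) + d(x⁻¹,y⁻¹) is complete [BK, §1.2]. Hence $(g_k)$ converges in G.

Put δ = d(e,·) ∈ L, so that gδ = d(g,·). Define

$$P_i=\{y\in Y_{\rm fin}:y_i=\delta\}.$$

The union of the $P_i$ is dense in Y, since $(y_0,\dots,y_{i-1},\delta,0,\dots)\to y$ as i → ∞.

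**Proposition 4.1.** *Let G be arcless. Let $\theta:Y_{\rm fin}\to Y_{\rm fin}$ be continuous on each $Y_N$, and suppose that $\overline{G\theta(y)}=\overline{Gy}$ for every y. Then there is g ∈ G such that θ(y) = gy for all $y\in\bigcup_iP_i$.*

*Proof.* Fix i.

**Step 1: a map c into Ĝ.** Let $y\in P_i$ and z = θ(y). We have $\inf z_i=0$. Otherwise z would lie in a closed invariant set $\{w:w_i\ge\varepsilon\}$ with ε > 0, and this set does not contain y.

Write $z=\lim g_ky$. Then $z_i=\lim d(g_k,\cdot)$. If $z_i(a)<\varepsilon$, then $d(g_k,a)<\varepsilon$ for large k. So $(g_k)$ is Cauchy. Its limit c(y) ∈ Ĝ is characterized by

$$\theta(y)_i=d(c(y),\cdot).$$

By (b), the map c is continuous on each $P_i\cap Y_N$. If c(y) ∈ G, then θ(y) = c(y)y, by continuity of the action.

We want to show that c is constant. The hypothesis excludes arcs in G but says nothing about arcs in Ĝ. So we use a spare coordinate to force the values of c into G.

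**Step 2: an identity.** Fix N > i, and let $Z=P_i\cap Y_N$. This set is compact and convex. For y ∈ Z and u ∈ L, let $(y,u)\in P_i\cap Y_{N+1}$ denote y with u placed in coordinate N.

For a nonempty finite set F ⊂ G, put $\delta_F=d(F,\cdot)$. Define continuous functions on Z × L by

$$v(y,u)=\theta(y,u)_N(e),\qquad b_F(y,u)=\min_{s\in F}d\big(e,c(y,u)s\big).$$

For g ∈ G we have $(g\delta_F)(e)=\min_{s\in F}d(e,gs)$. Pass to the limit along the sequence that Step 1 gives for the point (y,u). Using (a), we obtain

$$v(y,u)=\sum_{k=1}^n t_k\,b_{F_k}(y,u)\qquad\text{whenever}\qquad u=\sum_{k=1}^nt_k\delta_{F_k}. \tag{1}$$

Here n ≥ 0, $t_k>0$ and $\sum t_k\le1$.

**Step 3: forcing values into G.** Fix ε ∈ (0,1) and put $t_k=\varepsilon2^{-k}$. We construct nonempty finite sets $F_1,F_2,\dots$ such that $u_n=\sum_{k\le n}t_k\delta_{F_k}$ satisfies

$$b_{F_k}(y,u_n)<1/k\qquad(y\in Z,\ 1\le k\le n). \tag{2}$$

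Start with $u_0=0$, and suppose $F_1,\dots,F_{n-1}$ have been chosen. Let $S_1\subset S_2\subset\cdots$ be nonempty finite sets with dense union in G. Then $\delta_{S_m}\to0$ in L, so

$$w_m:=u_{n-1}+t_n\delta_{S_m}\longrightarrow u_{n-1}.$$

The function $R=v-\sum_{k<n}t_kb_{F_k}$ is continuous on the compact space Z × L. By (1),

$$R(y,u_{n-1})=0,\qquad R(y,w_m)=t_n\,b_{S_m}(y,w_m).$$

Therefore $b_{S_m}(y,w_m)\to0$ uniformly in y ∈ Z. By compactness, the inequalities $b_{F_k}(y,w_m)<1/k$ for k < n also hold on all of Z once m is large. Taking $F_n=S_m$ with m large gives (2).

Let $u^\varepsilon=\lim u_n$, so that $0\le u^\varepsilon\le\varepsilon$. By (2), $b_{F_k}(y,u^\varepsilon)\le1/k$ for all k and all y ∈ Z. By (c),

$$c(y,u^\varepsilon)\in G\qquad\text{for all }y\in Z.$$

**Step 4: conclusion.** Since Z is convex and G is arcless, the continuous map $c(\cdot,u^\varepsilon):Z\to G$ is constant. Letting ε → 0 shows that c is constant on Z.

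As N > i was arbitrary, c is constant on $P_i$. The points $(y,u^\varepsilon)$ belong to $P_i$, so this constant is an element $g_i$ of G. Thus $\theta(y)=g_iy$ on $P_i$.

Evaluating at a point of $P_0\cap P_i$ gives $g_0\delta=g_i\delta$. Hence $g_i=g_0$ for all i. ∎

**Proof of Theorem A.** If (M) holds, choose d as in Lemma 2.1. Take q: Y → X from Proposition 3.1. Then X is a nondegenerate Peano continuum, and the action gives a continuous homomorphism G → H(X). It is injective, because q is injective on $Y_{\rm fin}$ and gδ determines g.

Let h ∈ H(X). By Proposition 3.1, the equation qθ = hq defines a bijection θ of $Y_{\rm fin}$. It restricts to a homeomorphism of each $Y_N$, and maps every closed invariant subset of $Y_N$ onto itself. Applying this to $\overline{Gy}$ and $\overline{G\theta(y)}$ shows that these two sets are equal.

By Proposition 4.1, h agrees with some g ∈ G on the dense set $q(\bigcup_iP_i)$, and therefore everywhere. So G → H(X) is a continuous bijective homomorphism of Polish groups. By the open mapping theorem it is a topological isomorphism. Chain transitivity, and mixing under (M), pass from Y to X.

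It remains to show that (M) is necessary. Let X be a nondegenerate compactum whose non-identity homeomorphisms are all mixing. Choose nonempty open sets V, W ⊂ X and an identity neighbourhood U in H(X) with UV ∩ W = ∅. If gⁿ ∈ aUb, then gⁿ(b⁻¹V) misses aW. For g ≠ e, mixing allows this for only finitely many n ≥ 1. ∎

## 5. Proof of Theorem B

Sufficiency is Theorem A. For necessity, suppose that H(X) is finite-dimensional and contains an arc.

By a theorem of Gleason and Palais [GP] (see also [Hu]), an arcwise connected finite-dimensional group is the image of a connected Lie group under a continuous bijective homomorphism. Applied to the arc component of the identity, this gives a nontrivial flow $(\varphi_t)$ on X.

Keesling [K2] showed that a nontrivial flow makes H(X) infinite-dimensional, which is a contradiction. We include a short argument.

Given n, choose points $x_1,\dots,x_n$ and τ > 0 so that the maps $t\mapsto\varphi_t(x_j)$ embed [0,τ] as pairwise disjoint arcs. Let $f_j:X\to[0,1]$ be continuous, equal to 1 on the j-th arc and to 0 on the others. For a ∈ [0, τ/(4n)]ⁿ put

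$$T_a(x)=\frac1\tau\int_0^\tau\sum_ja_jf_j(\varphi_sx)\,ds,\qquad h_a(x)=\varphi_{T_a(x)}(x).$$

The function $t\mapsto T_a(\varphi_tx)$ is ¼-Lipschitz. So $t\mapsto t+T_a(\varphi_tx)$ is an increasing bijection of ℝ, and it commutes with translation by every period of x. Hence $h_a$ is bijective on each orbit, and so is a homeomorphism of X.

The map $a\mapsto h_a$ is continuous. It is injective because $h_a(x_j)=\varphi_{a_j}(x_j)$. Thus H(X) contains an n-cube for every n. ∎

## 6. Groups of every dimension

A closed subgroup of a separable Banach space is Polish, and it satisfies (M) with U the unit ball. Theorem C therefore follows from Theorem A and the next result.

**Theorem 6.1.** *For every n ∈ {0, 1, …, ∞}, some separable Banach space has a non-discrete, totally disconnected, closed subgroup $G_n$ of dimension n.*

For n = 0 take $\{x\in c_0:x_k\in2^{-k}\mathbb Z\text{ for all }k\}$. Its balls of irrational radius are clopen. For n = ∞ take the ℓ¹-sum of the groups $G_n$ with n finite. From now on fix 1 ≤ n < ∞.

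We will use the following fact here and in Section 7.

> **(K)** In an ℓ¹-sum of normed groups, coordinatewise convergence together with convergence of the norms to the norm of the limit implies convergence.

Indeed, choose finitely many coordinates outside which the limit has norm less than ε. The terms of the sequence eventually have norm less than 2ε outside these coordinates.

### 6.1. A graph

Let C be the Cantor set and I = [0,1]. The next lemma is the classical diagonal construction of Mazurkiewicz and Knaster (compare [RSW]), with the semicontinuity recorded.

**Lemma 6.2.** *There are lower semicontinuous functions $\psi_j:C\times I^{j-1}\to I$, for 1 ≤ j ≤ n, such that*

$$\Gamma=\{(c,t)\in C\times I^n:\ t_j=\psi_j(c,t_1,\dots,t_{j-1})\text{ for all }j\}$$

*meets every closed subset of C × Iⁿ that projects onto C.*

*Proof.* These closed sets form a compactum in the Hausdorff metric. Let $c\mapsto F_c$ be a continuous surjection from C onto it. The set $K=\{(c,t):(c,t)\in F_c\}$ is closed and projects onto C.

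Let $\psi_j(c,t_1,\dots,t_{j-1})$ be the least value of $t_j$ among the points of K that begin with $(c,t_1,\dots,t_{j-1})$. If there is no such point, let it be 1. Compactness of K makes $\psi_j$ lower semicontinuous.

For each c, the point of Γ over c is the lexicographically least point of K over c. It therefore belongs to $F_c$. ∎

Let $R_j$ be the ring of polynomials in $t_1,\dots,t_j$ whose coefficients are locally constant functions C → ℚ. We regard its elements as functions on C × Iⁿ.

**Lemma 6.3.** *Let 1 ≤ j ≤ n and $f\in R_j$. There are $f_0,f_1,\ldots\in R_{j-1}$ such that $f=\sum_kf_k$ on Γ, and $z\mapsto(f_k(z))_k$ is a bounded continuous map Γ → ℓ¹.*

*Proof.* Write $\psi_j$ as the pointwise limit of an increasing sequence of continuous functions $\chi_k$. By the Stone–Weierstrass theorem, choose $r_k\in R_{j-1}$ uniformly within $2^{-k-3}$ of $\chi_k-2^{-k}$. The functions $r_k$ are uniformly bounded and increase to $\psi_j$. On Γ they therefore increase to $t_j$.

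Let $f^{(k)}\in R_{j-1}$ be f with $r_k$ substituted for $t_j$. Put $f_0=f^{(0)}$ and $f_k=f^{(k)}-f^{(k-1)}$ for k ≥ 1. Then $\sum f_k=f$ on Γ.

Let Λ be a Lipschitz constant for f in the variable $t_j$ on the bounded range involved. On Γ we have

$$\sum_{k>l}|f_k|\le\Lambda\,(t_j-r_l).$$

The right side is bounded, is continuous on Γ, and tends pointwise to 0 as l → ∞. So, near any given point of Γ, a sufficiently late tail is uniformly small. This proves boundedness and continuity. ∎

### 6.2. The group

Let $T_j=\{1,\dots,n\}\times\mathbb N^j$ and $T=T_0\cup\dots\cup T_n$. We view T as a forest, with roots $T_0$ and leaves $T_n$. The children of a non-leaf σ are the sequences σk, for k ∈ ℕ.

We assign a function $f_\sigma\in R_{n-j}$ to each $\sigma\in T_j$. For the root i, take the function $t_i$. For a non-leaf σ, obtain the functions $f_{\sigma k}$ by applying Lemma 6.3 to $f_\sigma$. At a leaf, $f_\sigma$ takes finitely many rational values. So its values lie in $\varepsilon_\sigma\mathbb Z$ for some $\varepsilon_\sigma>0$.

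Choose numbers $\alpha_\sigma>0$, indexed by the non-leaves, such that

$$\sum_\sigma\alpha_\sigma\,\sup_\Gamma\sum_k|f_{\sigma k}|<\infty. \tag{3}$$

Let V be the weighted ℓ¹-space on T with norm

$$\|x\|=\sum_{i\in T_0}|x_i|+\sum_{\sigma\notin T_n}\alpha_\sigma\sum_k|x_{\sigma k}|.$$

Define

$$G_n=\Big\{x\in V:\ x_\sigma=\sum_kx_{\sigma k}\text{ for non-leaves }\sigma,\quad x_\sigma\in\varepsilon_\sigma\mathbb Z\text{ for leaves }\sigma\Big\}.$$

Each functional $x\mapsto\sum_kx_{\sigma k}$ is bounded, so $G_n$ is a closed subgroup of V. The leaf coordinates determine x and take values in discrete sets. Hence $G_n$ is totally disconnected.

**Upper bound.** Consider the continuous map

$$\Psi(x)=\big(x|_{T_n},\ \|x|_{T_1}\|,\dots,\|x|_{T_n}\|\big)\in\Big(\prod_{\sigma\in T_n}\varepsilon_\sigma\mathbb Z\Big)\times\mathbb R^n.$$

Suppose $\Psi(x^{(m)})\to\Psi(x)$. By (K), the restrictions to $T_n$ converge in norm. The relations defining $G_n$ then give coordinatewise convergence on $T_{n-1}$. If n > 1, (K) upgrades this to norm convergence on $T_{n-1}$. Continuing down to the finite set $T_0$, we get $x^{(m)}\to x$.

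So Ψ embeds $G_n$ in the product of a zero-dimensional space with ℝⁿ. Thus $\dim G_n\le n$.

**Lower bound.** A *partition* between two sets is a closed set whose complement is the union of two disjoint open sets, one containing each of them.

By Lemma 6.3 and (3), the formula $\Phi(z)=(f_\sigma(z))_\sigma$ defines a continuous map $\Phi:\Gamma\to G_n$. Its root coordinates are $t_1,\dots,t_n$.

Suppose $\dim G_n<n$. By the theorem on partitions [En, 1.7.9], there are partitions $S_i$ in $G_n$ between $\{x_i\le1/3\}$ and $\{x_i\ge2/3\}$, for 1 ≤ i ≤ n, with $\bigcap_iS_i=\emptyset$.

The set $\Phi^{-1}(S_i)$ is a partition in Γ between $\{t_i\le1/3\}$ and $\{t_i\ge2/3\}$. By the extension lemma for partitions [En, 1.2.9], there is a partition $S_i'$ in C × Iⁿ between $\{t_i=0\}$ and $\{t_i=1\}$ such that $S_i'\cap\Gamma\subset\Phi^{-1}(S_i)$.

Partitions between the n pairs of opposite faces of Iⁿ always have a common point [En, 1.8.1]. So the closed set $\bigcap_iS_i'$ projects onto C. By Lemma 6.2 it contains a point z ∈ Γ. Then $\Phi(z)\in\bigcap_iS_i$, a contradiction.

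Hence $\dim G_n=n$. In particular $G_n$ is not discrete. This proves Theorem 6.1 and Theorem C. ∎

## 7. A connected Polish group without arcs

We first build an arcless group containing two points that no clopen set separates. We then obtain a connected group by taking a countable sum and dividing by a discrete subgroup.

Let

$$E=\{x\in\ell^1:x_k\in2^{-k}\mathbb Z\text{ for all }k\},\qquad\lambda(x)=\sum_kx_k.$$

Let E⁺ be the set of nonnegative elements of E. The following argument is due to Erdős [Er].

**Lemma 7.1.** *Every nonempty clopen subset of E⁺ is unbounded.*

*Proof.* Suppose W is bounded and clopen, and let $x^{(0)}\in W$. Write $e_k$ for the k-th unit vector. Given $x^{(k-1)}\in W$, add $2^{-k}e_k$ repeatedly, and stop just before first leaving W. This gives $x^{(k)}\in W$ with $x^{(k)}+2^{-k}e_k\notin W$.

The sequence $(x^{(k)})$ is increasing and bounded, so it converges in ℓ¹. Its limit lies on the boundary of W, a contradiction. ∎

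**Proof of Theorem D.**

**Step 1: the group A.** For n ≥ 1 put

$$|x|_n=\|x\|/n+\operatorname{dist}(\lambda(x),\mathbb Z).$$

This is a complete group norm on E that induces its usual topology. Let B be the ℓ¹-sum of the groups $(E,|\cdot|_n)$. It is a totally disconnected Polish group.

For $\xi=(\xi_n)\in B$, let $\chi(\xi)\in\mathbb R/\mathbb Z$ be the sum of the classes of the numbers $\lambda(\xi_n)$. This series converges, and χ is a 1-Lipschitz homomorphism. So

$$A=\{(\xi,t)\in B\times\mathbb R:\ \chi(\xi)=t\bmod1\}$$

is a Polish group, complete in the norm |ξ| + |t|.

The group A is arcless. Along a path in A the coordinate ξ is constant, and then t stays in one coset of ℤ.

**Step 2: two inseparable points.** Put a = (0,1) ∈ A. We claim that every clopen set W ⊂ A containing 0 also contains a.

Define a continuous map $\iota_n:E^+\to A$ by placing x in the n-th summand of B and setting t = λ(x). If x ∈ E⁺ and ‖x‖ = 1, then λ(x) = 1, so $|\iota_n(x)-a|=1/n$.

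Suppose a ∉ W. Then for large n the clopen set $\iota_n^{-1}(W)$ misses the unit sphere. Its intersection with the unit ball is thus a bounded clopen subset of E⁺ containing 0. This contradicts Lemma 7.1 and proves the claim.

**Step 3: a connected quotient.** Let Ã be the ℓ¹-sum of copies $A_1,A_2,\dots$ of A. It is a non-discrete arcless Polish group. Let $a_m\in A_m$ be the copy of a.

Choose a dense sequence $(g_m)_{m\ge1}$ in Ã such that $g_m$ is supported on the summands with index less than m. Let Δ be the subgroup generated by the elements $a_m-g_m$.

The last nonzero coordinate of a nonzero element of Δ is a nonzero integer multiple of a. So every such element has norm at least 1. Hence Δ is discrete and closed, and

$$G=\tilde A/\Delta$$

is a Polish group locally homeomorphic to Ã. In particular G is nontrivial and arcless.

Let W ⊂ G be a clopen set containing 0. By Step 2, W contains the image of every $a_m$, which equals the image of $g_m$. These images are dense, so W = G. Thus G is connected.

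**Step 4: dimension.** Let B̃ be the ℓ¹-sum of countably many copies of B. Forgetting the real coordinates embeds the open ball of radius ¼ in Ã into B̃. Indeed, for two points $(\xi^m,t^m)_m$ and $(\eta^m,s^m)_m$ of that ball, we have $|t^m-s^m|<\tfrac12$, and hence $|t^m-s^m|\le|\xi^m-\eta^m|$.

Send an element $(\xi^m_n)_{m,n}$ of B̃ to the triple consisting of:

- the family of all its scalar coordinates, each of which lies in a discrete set;
- the number $\sum_{m,n}\|\xi^m_n\|/n$;
- its norm $\sum_{m,n}|\xi^m_n|_n$.

This map is continuous. By (K), convergence of the first two entries implies convergence of each $\xi^m_n$ in E. By (K) again, convergence of the third entry then implies convergence in B̃.

So B̃ embeds in the product of a zero-dimensional space with ℝ². Dimension is a local property of separable metrizable spaces, and hence dim G ≤ 2.

Applying Theorem A to G gives the last assertion of Theorem D. ∎

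## 8. What is not settled

The continua constructed here are infinite-dimensional, and each has a point q(0) fixed by every homeomorphism. So they do not settle the question in [AvM] whether a *homogeneous* compactum can have a two-dimensional homeomorphism group. Nor do they admit minimal homeomorphisms.

By Theorems A and B, the realization problem for compacta remains only for infinite-dimensional Polish groups that contain an arc. A natural next question is whether every Polish group without nontrivial one-parameter subgroups is the homeomorphism group of a compactum.
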